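\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\Pol}{Pol}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Locked crowns and finite generation of maximal clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotone operations of a finite bounded poset form a maximal clone. We prove that this clone is not finitely generated if the poset is a locked crown, or if it has Tardos's poset as a retract. This answers two questions of Kunos, Mar\'oti and Z\'adori. We also determine the bounded posets of length at most four whose clones are finitely generated, and deduce that almost all bounded posets have nonfinitely generated clones.
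\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By Rosenberg's theorem~\cite{Rosenberg}, the maximal clones on a finite set fall into six families. In five of them every clone is finitely generated (Lau~\cite{Lau}). The sixth consists of the clones $\Pol P$ of all monotone operations of a bounded poset $P$. Such a clone is finitely generated if $|P|\le7$~\cite{Lau}, or if it contains a near unanimity operation~\cite{BP}. On the other hand, Tardos~\cite{Tardos} showed that the clone of the eight-element linear sum of antichains
\[
T=\one+\two+\two+\two+\one
\]
is not finitely generated. No description of the finitely generated maximal clones is known. In particular, it is open whether a finitely generated maximal clone of monotone operations must contain a near unanimity operation. Without boundedness the answer is negative, as the crowns show~\cite{DR}.

Z\'adori~\cite{Zadori} proved that a series-parallel poset has a nonfinitely generated clone exactly when it retracts onto $T$, onto $H=\two+\two+\one$, or onto the dual of $H$. Kunos, Mar\'oti and Z\'adori~\cite{KMZ} adapted Tardos's argument to a further infinite family of bounded posets. They left open the following two questions, which to our knowledge have not been answered since. A \emph{locked crown} is a poset $\one+\two+C+\two+\one$ in which $C$ is a crown.

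\begin{question}
\label{q:crown}
Is the clone of a locked crown finitely generated when the crown has at least six elements?
\end{question}

\begin{question}
\label{q:retract}
Can a finite poset that retracts onto $T$ or $H$ have a finitely generated clone?
\end{question}

We show that the answer to both questions is no. The first answer comes from a general topological obstruction: if a subset of a bounded poset $P$, obtained from principal ideals and filters in a certain way, has a nontrivial homotopy group, then $\Pol P$ is not finitely generated (Theorem~\ref{thm:homotopy}). The second answer is Theorem~\ref{thm:retract}, which does not require boundedness.

These theorems imply that finite generation is equivalent to the presence of a near unanimity operation in two classes of bounded posets (Theorems~\ref{thm:graphs} and~\ref{thm:length4}). The second class contains almost all bounded posets, and it follows that almost all maximal clones of monotone operations are nonfinitely generated (Corollary~\ref{cor:almost}). We do not decide whether the equivalence holds for every bounded poset. Table~\ref{table} collects the results.

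\begin{table}
\begin{tabular}{|l|c|c|}
\hline
\multicolumn{1}{|c|}{$P$} & $\Pol P$ fin.\ gen. & Proof\\
\hline
locked crown & no & Cor~\ref{cor:locked}\\
$\one+\two+Q+\two+\one$ & &\\
\quad $Q$ not contractible & no & Cor~\ref{cor:locked}\\
\quad $Q$ contractible, of length $\le1$ & yes & Thm~\ref{thm:graphs}\\
poset with a retract $T$ or $H$ & no & Thm~\ref{thm:retract}\\
bounded poset of length $\le4$ & &\\
\quad with a subposet $T$ & no & Thm~\ref{thm:length4}\\
\quad without a subposet $T$ & yes & Thm~\ref{thm:length4}\\
\hline
\end{tabular}

\medskip
\caption{Finite generation of clones of monotone operations.}
\label{table}
\end{table}

We describe our constructions in terms like those in which Lehtonen and Szendrei~\cite{LS} studied relative $\cl R$-classes. They regard an operation as a labeled structure, so that a factorization $f=g\circ\vect h$ becomes a homomorphism between labeled structures. (For labeled posets see also~\cite{Lehtonen}.) The issue is then whether these structures can be folded onto structures of bounded size. Labeled trees of bounded depth can \cite[Section~4]{LS}, whereas certain long labeled paths of tuples cannot \cite[Section~7]{LS}. We use none of their theorems, but each step of a composition can be viewed in the same way. If a clone has $k$-ary generators, then every such step folds a labeled poset into $P^k$. For Question~\ref{q:crown} we use labeled posets that look locally like trees, but acquire cycles under every folding. For Question~\ref{q:retract} we use a family of labeled paths of tuples whose ends are identified by every folding.

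The action of operations on homotopy groups has been exploited for other purposes by Taylor~\cite{Taylor} and, for posets, by Larose and Z\'adori~\cite{LZ}. The use of fences trapped between two pairs of bounds in Section~\ref{sec:retracts} goes back to Tardos~\cite{Tardos}.

\section{Preliminaries}
\label{sec:prelim}

All posets are finite. For a subset $S$ of a poset, $\up S$ and $\dn S$ are the up-set and the down-set generated by $S$. The \emph{length} of a poset is one less than the size of its largest chain. A subposet $R$ of $P$ is a \emph{retract} if some monotone map $P\to R$ fixes $R$ pointwise. The bounds of a bounded poset are called $0$ and $1$. We write $+$ for the linear sum, listed from the bottom up, and $\one$, $\two$ for the antichains with one and two elements. A \emph{crown} is a poset of length one whose comparability graph is a cycle. A tuple with all entries equal to $a$ is written $\bar a$.

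For a nonempty poset $Q$ put
\[
\Lambda(Q)=\{0\}+\{\alpha,\alpha'\}+Q+\{\gamma,\gamma'\}+\{1\},
\]
where the two-element summands are antichains. Thus $T=\Lambda(\{\beta,\beta'\})$ for an antichain $\{\beta,\beta'\}$, and $H$ is the subposet $\{\beta,\beta',\gamma,\gamma',1\}$ of $T$. Monotone maps into $\Lambda(Q)$ will be constructed in the following standard way.

\begin{lemma}
\label{lm:lock}
Let $U,U'$ be up-sets and $V,V'$ down-sets of a poset $D$, and let $\phi\colon U\cap U'\cap V\cap V'\to Q$ be monotone. Extend $\phi$ to $D$ as follows:
\begin{itemize}
\item
outside $U\cap U'$, take the value $\alpha$ on $U$, $\alpha'$ on $U'$, and $0$ elsewhere;
\item
on $(U\cap U')\setminus(V\cap V')$, take the value $\gamma$ on $V$, $\gamma'$ on $V'$, and $1$ elsewhere.
\end{itemize}
The resulting map $D\to\Lambda(Q)$ is monotone.
\end{lemma}

\begin{proof}
Let $x\le y$. If the value at $x$ is $\alpha$, then $y\in U$, so the value at $y$ is at least $\alpha$. The same holds for $\alpha'$, and the value $0$ is trivial. Otherwise $x,y\in U\cap U'$. If now the value at $y$ is $\gamma$, then $x\in V$, so the value at $x$ is at most $\gamma$. The same holds for $\gamma'$, and the value $1$ is trivial. In the remaining case both points lie in the domain of $\phi$.
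\end{proof}

A \emph{$P$-labeling} of a poset $X$ is a monotone map $X\to P$. We identify a $k$-tuple $\vect h=(h_1,\dots,h_k)$ of $P$-labelings with a $P^k$-labeling. If $g\in\Pol P$ is $k$-ary, then $f=g\circ\vect h$ says that $\vect h$ is a label-preserving homomorphism from $(X,f)$ to $(P^k,g)$. A set $\cl E$ of $P$-labelings of $X$ is \emph{$k$-closed} if $g\circ\vect h\in\cl E$ for all $\vect h\in\cl E^k$ and all $k$-ary $g\in\Pol P$.

\begin{proposition}
\label{prop:criterion}
Suppose that for every $k\ge1$ there are a poset $X$, a $k$-closed set $\cl E$ of $P$-labelings of $X$, an operation $F\in\Pol P$, and a tuple $\vect h$ of members of $\cl E$ such that $F\circ\vect h\notin\cl E$. Then $\Pol P$ is not finitely generated.
\end{proposition}

\begin{proof}
The operations under which $\cl E$ is closed form a clone. It contains the monotone operations of arity at most $k$, but not $F$.
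\end{proof}

Topological terms applied to a poset refer to its order complex. We use three standard facts (see~\cite{Bjorner}). Pointwise comparable monotone maps are homotopic. The projections identify the space of a product of posets with the product of their spaces. Finally, a nonempty connected poset is contractible if all its homotopy groups are trivial.

Given a poset $Q$, a point $q\in Q$ and an integer $d\ge1$, call a monotone map $\phi\colon Q\to Z$ \emph{null} if the induced homomorphism $\pi_d(Q,q)\to\pi_d(Z,\phi(q))$ is trivial.

\begin{lemma}
\label{lm:null}
Let $Q$, $q$ and $d$ be fixed.
\begin{enumerate}[\rm(i)]
\item
A monotone map on $Q$ whose range is a chain is null.
\item
If $\phi\colon Q\to Z$ is null, then so is every monotone map $Q\to Z$ comparable with $\phi$, and so is $\psi\circ\phi$ for every monotone map $\psi$ on $Z$.
\item
Let $\Psi\colon Q^k\to Z$ be monotone. If each of the $k$ maps $y\mapsto\Psi(q,\dots,q,y,q,\dots,q)$ is null, then so is $y\mapsto\Psi(y,\dots,y)$.
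\end{enumerate}
\end{lemma}

\begin{proof}
Chains are contractible, which gives (i). Homotopic maps induce the same homomorphism up to a change of base point, which gives (ii). For (iii), note that $\pi_d(Q^k,\bar q)\cong\pi_d(Q,q)^k$ is generated by the images of the $k$ coordinate axes. Hence $\Psi$ induces the trivial homomorphism on this group.
\end{proof}

An operation of arity at least three is a \emph{near unanimity operation} if it takes the value $p$ whenever at most one of its arguments differs from $p$. The following two known results are needed only in Section~\ref{sec:maximal}.

\begin{theorem}[Baker, Pixley~\cite{BP}]
\label{thm:BP}
A clone on a finite set that contains a near unanimity operation is finitely generated.
\end{theorem}

\begin{theorem}[Kleitman, Rothschild~\cite{KR}]
\label{thm:KR}
As $n\to\infty$, a proportion $1-o(1)$ of the partial orders on an $n$-element set have the following form. The set is partitioned into antichains $L_1,L_2,L_3$ of sizes $n/4+o(n)$, $n/2+o(n)$, $n/4+o(n)$, and every element of $L_2$ is above $n/8+o(n)$ elements of $L_1$ and below $n/8+o(n)$ elements of $L_3$.
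\end{theorem}

\section{Homotopy groups}
\label{sec:homotopy}

An \emph{order term} over a poset $P$ is a formal expression built from the \emph{atoms} $\up a$ and $\dn a$ ($a\in P$) by means of $\cap$, $\up$ and $\dn$. Each order term $\tau$ has an evident value $\tau(P)\subseteq P$. For example, $Q$ is the value of $\up\alpha\cap\up\alpha'\cap\dn\gamma\cap\dn\gamma'$ in $\Lambda(Q)$. This section is devoted to the following theorem.

\begin{theorem}
\label{thm:homotopy}
Let $P$ be a bounded poset, and let $Q=\tau_0(P)$ for an order term $\tau_0$. If $\pi_d(Q,q)$ is nontrivial for some $q\in Q$ and some $d\ge1$, then $\Pol P$ is not finitely generated.
\end{theorem}

The poset to be labeled is supplied by the next lemma. It is a variant of Erd\H{o}s's construction of graphs with large girth~\cite{Erdos}, in the partite form familiar from~\cite{NR}. Lattices whose diagrams have no short cycles appear already in~\cite{Bollobas}.

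\begin{lemma}
\label{lm:sparse}
For every nonempty poset $B$ and every $0<\epsilon<1$ there are an integer $N\ge1$, a poset $X$, and a monotone map $X\to B$ with $N$-element fibers $X_b$ $(b\in B)$ such that
\begin{enumerate}[\rm(a)]
\item
if $b<b'$, and $Y\subseteq X_b$ and $Y'\subseteq X_{b'}$ both have at least $\epsilon N$ elements, then $y<y'$ for some $y\in Y$ and $y'\in Y'$;
\item
$\one+X+\one$ is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=4|B|$ and take disjoint $N$-element sets $X_b$. For all $b<b'$, join each point of $X_b$ to each point of $X_{b'}$ independently with probability $N^{-1+1/(2g)}$. The expected number of cycles of length at most $g$ is at most $g|B|^gN^{1/2}$. So with probability tending to $1$ as $N\to\infty$, there are fewer than $N$ such cycles.

For sets $Y,Y'$ as in (a), the number of edges between them is binomial with mean $\mu\ge\epsilon^2N^{1+1/(2g)}$. By Chernoff's bound it is at most $\mu/2$ with probability at most $e^{-\mu/8}$. There are at most $|B|^24^N$ pairs $Y,Y'$. Hence, for large $N$, there is an outcome with fewer than $N$ cycles of length at most $g$ in which every such pair spans more than $N$ edges. Delete an edge from each of these cycles. Let $x\le x'$ if there is an \emph{ascending} path from $x$ to $x'$, that is, a path along which the index $b$ strictly increases. This is a partial order on $X=\bigcup X_b$, the map $X\to B$ is monotone, and (a) holds.

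Let $u$ be a minimal upper bound of two incomparable points $x,x'\in X$. Ascending paths from $x$ and from $x'$ to $u$ have only $u$ in common. Together they form a path from $x$ to $x'$ of length less than $2|B|$ whose greatest point is $u$. A second minimal upper bound would give a different such path, and hence a cycle of length less than $g$. Thus any two elements of the bounded poset $\one+X+\one$ have a join, which proves~(b).
\end{proof}

We will mostly use (a) in the following form: if $b,b'$ are distinct and comparable, and $Y\subseteq X_b$ has at least $\epsilon N$ elements, then all but at most $\epsilon N$ points of $X_{b'}$ are comparable with a member of $Y$.

For the rest of the section fix $P$, $\tau_0$, $Q$, $q$, $d$ as in the theorem, and an integer $k\ge1$. Write $c(\tau)$ for the number of occurrences of atoms in $\tau$, and put
\[
c=c(\tau_0),\qquad \epsilon=\frac{1}{(k+1)(c+1)|P|^k}.
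\]
Note that $(c+2)\epsilon\le1$. Apply Lemma~\ref{lm:sparse} to the product $B$ of $P$ with the chain $0<1<2<3$. Denote the fibers by $X_{p,i}$, and let $f$ be the $P$-labeling of $X$ that takes the value $p$ on $X_{p,i}$.

For a poset $Z$ and a $Z$-labeling $h$ of $X$, we evaluate an order term $\tau$ in the poset $X\times Z$ as follows. The atoms $\up a$ and $\dn a$ stand for the up-set and the down-set generated by
\[
\{(x,h(x)):x\in X,\ f(x)=a\},
\]
and $\cap$, $\up$, $\dn$ have their usual meaning in $X\times Z$. The resulting subposet of $X\times Z$ is denoted by $\tau[h]$.

\begin{lemma}
\label{lm:transfer}
Let $\tau$ be an order term over $P$.
\begin{enumerate}[\rm(i)]
\item
Let $h\colon X\to Z$ and $h'\colon X\to Z'$ be labelings. If $\psi\colon X\times Z\to X\times Z'$ is monotone and $\psi(x,h(x))=(x,h'(x))$ for all $x\in X$, then $\psi$ maps $\tau[h]$ into $\tau[h']$.
\item
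The projection $X\times P\to P$ maps $\tau[f]$ into $\tau(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monotone map that sends $S$ into $S'$ sends $\up S$ into $\up S'$ and $\dn S$ into $\dn S'$. Both statements follow by induction on $\tau$.
\end{proof}

A \emph{profile} of a labeling $h\colon X\to Z$ is a map $s\colon B\to Z$ such that, for each $b\in B$, at least $\epsilon N$ points of $X_b$ have the label $s(b)$. Profiles exist whenever $|Z|\le|P|^k$. By Lemma~\ref{lm:sparse}(a), any two profiles $s,s'$ of the same labeling satisfy
\begin{equation}
\label{eq:profiles}
s(b)\le s'(b')\qquad\text{whenever }b<b'.
\end{equation}
In particular, profiles are monotone. So a labeling with few labels reproduces the comparabilities of $B$, although $X$ itself has no short cycles.

\begin{lemma}
\label{lm:good}
Let $\vect s=(s_1,\dots,s_m)$ be a profile of a $P^m$-labeling $\vect h$ of $X$. Let $\tau$ be a subterm of $\tau_0$, let $p\in\tau(P)$, and let $i\in\{1,2\}$. Then all but at most $c(\tau)\epsilon N$ points $x\in X_{p,i}$ satisfy
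\begin{equation}
\label{eq:good}
\bigl(x,(s_1(y_1,i),\dots,s_m(y_m,i))\bigr)\in\tau[\vect h]
\quad\text{for all }y_1,\dots,y_m\in\tau(P).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $\tau$. Let $\tau$ be the atom $\up a$. Then $(a,0)<(p,i)$, so all but at most $\epsilon N$ points $x\in X_{p,i}$ lie above a point $z\in X_{a,0}$ with $\vect h(z)=\vect s(a,0)$. For $y_l\ge a$ we have $s_l(a,0)\le s_l(y_l,i)$. Hence the point in \eqref{eq:good} lies above $(z,\vect h(z))$, as required. The atom $\dn a$ is treated dually, using $X_{a,3}$. For an intersection we take the union of the two exceptional sets.

Let $\tau=\up\tau'$, and choose $p'\in\tau'(P)$ with $p'\le p$. Let $Y$ be the set of points of $X_{p',i}$ that satisfy \eqref{eq:good} for $\tau'$. Every element of $\tau(P)$ lies above an element of $\tau'(P)$, so every point of $X_{p,i}\cap\up Y$ satisfies \eqref{eq:good} for $\tau$. If $p'=p$, the induction hypothesis gives the desired bound. If $p'<p$, it gives $|Y|\ge(1-c\epsilon)N\ge\epsilon N$, and so at most $\epsilon N$ points of $X_{p,i}$ lie outside $\up Y$. The case $\tau=\dn\tau'$ is dual.
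\end{proof}

A point $x\in X_{q,i}$ ($i\in\{1,2\}$) will be called \emph{good} for $\vect s$ if it satisfies \eqref{eq:good} for $\tau=\tau_0$. For a profile $s$ of a $P$-labeling $h$ and a point $x\in X_{q,i}$, consider the monotone map
\[
\phi_{x,s}\colon Q\to X\times P,\qquad y\mapsto(x,s(y,i)).
\]
Its range lies in $\tau_0[h]$ exactly when $x$ is good for $s$. We say that $x$ \emph{annihilates} $s$ if $x$ is good for $s$ and $\phi_{x,s}$ is null as a map into $\tau_0[h]$. Let $\cl E$ be the set of all $P$-labelings of $X$ that have a profile annihilated by at least $\epsilon N$ points of $X_{q,1}$.

The next lemma improves a small proportion of annihilating points to a large one. This is what prevents losses from accumulating under repeated composition.

\begin{lemma}
\label{lm:gap}
If $h\in\cl E$, then every profile of $h$ is annihilated by all but at most $(c+1)\epsilon N$ points of $X_{q,1}$.
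\end{lemma}

\begin{proof}
Let $s$ be a profile of $h$ that is annihilated by all points of a set $W\subseteq X_{q,1}$ with $|W|\ge\epsilon N$. Let $W^+$ consist of the points of $X_{q,2}\cap\up W$ that are good for $s$. By Lemmas~\ref{lm:sparse} and~\ref{lm:good},
\[
|W^+|\ge N-(c+1)\epsilon N\ge\epsilon N.
\]
Each $z\in W^+$ lies above some $x\in W$, and then $\phi_{x,s}\le\phi_{z,s}$. So $z$ annihilates $s$ by Lemma~\ref{lm:null}(ii).

Now let $s'$ be any profile of $h$. All but at most $(c+1)\epsilon N$ points $x'\in X_{q,1}$ are good for $s'$ and lie below some $z\in W^+$. For these points \eqref{eq:profiles} gives $\phi_{x',s'}\le\phi_{z,s}$, so $x'$ annihilates $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
We check that $X$ and $\cl E$ are as required in Proposition~\ref{prop:criterion}.

\begin{quote}
\textit{Claim 1.} $\cl E$ is $k$-closed.
\end{quote}

\textit{Proof of Claim 1.}
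Let $\vect h=(h_1,\dots,h_k)\in\cl E^k$, and let $g\in\Pol P$ be $k$-ary. For each $b\in B$ let $\vect s(b)$ be a most frequent value of $\vect h$ on $X_b$. Then $\vect s=(s_1,\dots,s_k)$ is a profile of $\vect h$, each $s_l$ is a profile of $h_l$, and $g\circ\vect s$ is a profile of $g\circ\vect h$.

Let $W$ be the set of all $x\in X_{q,1}$ such that $\vect h(x)=\vect s(q,1)$, $x$ is good for $\vect s$, and $x$ annihilates every $s_l$. Lemmas~\ref{lm:good} and~\ref{lm:gap} give
\[
|W|\ge|P|^{-k}N-c\epsilon N-k(c+1)\epsilon N=\epsilon N.
\]
It suffices to show that each $x\in W$ annihilates $g\circ\vect s$. Since $x$ is good for $\vect s$, we have a monotone map
\[
\Psi\colon Q^k\to\tau_0[\vect h],\qquad
(y_1,\dots,y_k)\mapsto\bigl(x,(s_1(y_1,1),\dots,s_k(y_k,1))\bigr).
\]
By Lemma~\ref{lm:transfer}(i), for each $l$ the rule
\[
\iota_l(z,p)=\bigl(z,(h_1(z),\dots,h_{l-1}(z),p,h_{l+1}(z),\dots,h_k(z))\bigr)
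\]
defines a monotone map $\tau_0[h_l]\to\tau_0[\vect h]$. As $\vect h(x)=\vect s(q,1)$, the restriction of $\Psi$ to the $l$-th axis through $\bar q$ is $\iota_l\circ\phi_{x,s_l}$, which is null. By Lemma~\ref{lm:null}(iii), the map $y\mapsto\Psi(y,\dots,y)$ is null. Compose it with $(z,\vect p)\mapsto(z,g(\vect p))$, which sends $\tau_0[\vect h]$ into $\tau_0[g\circ\vect h]$ by Lemma~\ref{lm:transfer}(i). The composite is $\phi_{x,g\circ\vect s}$, so $x$ annihilates $g\circ\vect s$.
\quad$\diamond$

\begin{quote}
\textit{Claim 2.} Every labeling with values in $\{0,1\}$ belongs to $\cl E$, but $f\notin\cl E$.
\end{quote}

\textit{Proof of Claim 2.}
Let $s$ be a profile of a labeling with values in $\{0,1\}$. At least $\epsilon N$ points $x\in X_{q,1}$ are good for $s$. For each of them the range of $\phi_{x,s}$ is a chain, so $x$ annihilates $s$.

The only profile of $f$ is given by $s(p,i)=p$. If $x$ is good for $s$, then $\phi_{x,s}$ followed by the projection $\tau_0[f]\to Q$ of Lemma~\ref{lm:transfer}(ii) is the identity map of $Q$. This map is not null, since $\pi_d(Q,q)$ is nontrivial. Hence no point annihilates $s$.
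\quad$\diamond$

\medskip
For $a\in X$ let $h_a$ be the labeling with value $1$ on $\up a$ and value $0$ elsewhere, and put $\vect h=(h_a)_{a\in X}$. Extend $f$ to a monotone map $\hat f$ on the lattice $\one+X+\one$ by sending the new bounds to $0$ and $1$. Then
\[
F\bigl((p_a)_{a\in X}\bigr)=\hat f\Bigl(\bigvee\{a\in X:p_a=1\}\Bigr)
\]
is a monotone operation on $P$, and $F\circ\vect h=f$. Since $k$ was arbitrary, Claims~1 and~2 and Proposition~\ref{prop:criterion} prove the theorem.
\end{proof}

\section{Retracts}
\label{sec:retracts}

Lemma~\ref{lm:null}(iii) has no analogue for connected components, so the preceding argument says nothing about $T$. Here we treat $T$ and $H$ by a different construction. It uses no information about the ambient poset other than its size and the retraction.

\begin{theorem}
\label{thm:retract}
If $T$, $H$, or the dual of $H$ is a retract of a poset $P$, then $\Pol P$ is not finitely generated.
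\end{theorem}

A poset and its dual have the same clone. So let $R\in\{T,H\}$ be a subposet of $P$, let $r\colon P\to R$ be a retraction, and fix $k\ge1$. Put
\[
t=|P|,\qquad d=t!,\qquad \ell=d+t.
\]
We choose two more integers, $M$ and then $m$, with the following properties.
\begin{enumerate}
\item[(R1)]
If $U,U'$ are disjoint $M$-element sets and the $(\ell+d)$-subsets of $U\cup U'$ are colored with $t$ colors, then there are $(\ell+2d)$-element sets $U_0\subseteq U$ and $U_1\subseteq U'$ such that the color of an $(\ell+d)$-set $W\subseteq U_0\cup U_1$ depends only on $|W\cap U_1|$.
\item[(R2)]
Every coloring of the $(\ell+d)$-subsets of an $(m-kt\ell)$-element set with $t^k$ colors has a monochromatic set of size $2M$.
\end{enumerate}
Here (R1) is obtained by applying the product Ramsey theorem once for each value of $|W\cap U_1|$, and (R2) is Ramsey's theorem (see~\cite{GRS}).

Write $[m]=\{1,\dots,m\}$. The letter $A$ will always denote an $\ell$-subset of $[m]$. We consider operations in the variables $x_i$ ($i\in[m]$), one variable $y$, and one variable $z_A$ for each $A$. Let $n$ be the number of these variables. The poset to be labeled is $P^n$, so the labelings are the $n$-ary members of $\Pol P$.

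Let $(a_j,b_j)$, $0\le j\le6$, be the successive terms of the fence
\[
(\beta,\beta)<(\beta,\gamma')>(\beta,\beta')<(\gamma',\beta')>(\beta',\beta')<(\beta',\gamma')>(\beta',\beta).
\]
For $S\subseteq[m]\setminus A$ define $\vect w_{A,j}(S)\in R^n$ by
\[
x_i=\begin{cases}
\beta' & \text{if }i\in S,\\
a_j & \text{if }i\in A,\\
\beta & \text{otherwise,}
\end{cases}
\qquad y=a_j,\qquad z_A=b_j,\qquad z_{A'}=\beta\ \ (A'\ne A).
\]
Let $\vect c_{A,j}$ be the tuple obtained from it by setting $x_i=\gamma$ for all $i\notin A$. This tuple does not depend on $S$, and $\vect w_{A,j}(S)$ lies below both $\vect c_{A,j}$ and $\overline{\gamma'}$. The first term $\vect w_{A,0}(S)$ depends only on $S$, and the last term $\vect w_{A,6}(S)$ depends only on $S\cup A$. Accordingly we write
\[
\vect u(S)=\vect w_{A,0}(S),\qquad \vect v(S\cup A)=\vect w_{A,6}(S).
\]
We will need $\vect u(S)$ only for $|S|\in\{0,d\}$.

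\begin{lemma}
\label{lm:f}
There is an $n$-ary operation $f\in\Pol P$ such that
\begin{enumerate}[\rm(i)]
\item
$f(\vect u(\emptyset))=\beta$, and $f(\vect u(S))=\beta'$ whenever $|S|=d$;
\item
$f(\overline{\gamma'})\le\gamma'$, and $f(\vect c_{A,j})\le\gamma$ for all $A$ and $j$;
\item
if $R=T$, then $f(\bar\alpha)=\alpha$ and $f(\overline{\alpha'})=\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the members of $\{\beta,\beta'\}^n$ \emph{vertices} and the members of $\{\beta,\beta',\gamma'\}^n$ \emph{faces}. We define a map $\phi$ from the vertices to $\{\beta,\beta'\}$. Given a vertex, put $I=\{i:x_i=\beta'\}$.
\begin{itemize}
\item
If $z_A=\beta'$ for exactly one $A$, then the value of $\phi$ is $\beta'$ precisely when $I\not\subseteq A$.
\item
Otherwise the value is $\beta'$ precisely when $y=\beta$ and $I\ne\emptyset$, or $y=\beta'$ and $|I|>\ell$.
\end{itemize}
A vertex below $\vect w_{A,j}(S)$ either falls under the first rule, with $I\setminus A=S$, or is one of $\vect u(S)$ and $\vect v(S\cup A)$. In each case its value is $\beta'$ if and only if $S\ne\emptyset$. Call a face \emph{pure} if $\phi$ is constant on the vertices below it. We have just seen that every $\vect w_{A,j}(S)$ is pure.

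We apply Lemma~\ref{lm:lock} to $D=R^n$. If $R=T$, take $U=\up\bar\alpha$ and $U'=\up\overline{\alpha'}$. If $R=H$, take $U=U'=D$. Let $V'=\dn\overline{\gamma'}$, and let $V$ consist of the tuples below which every face is pure. Then $U\cap U'\cap V\cap V'$ is the set of pure faces. The map $\phi$ extends to this set in the obvious way, and comparable pure faces get the same value. The lemma yields a monotone map $F\colon R^n\to R$.

A face below $\vect c_{A,j}$ has $x_i\in\{\beta,\beta'\}$ for all $i\notin A$. So it lies below some $\vect w_{A,j}(S)$ and is pure. Thus $\vect c_{A,j}\in V$, and $F(\vect c_{A,j})\le\gamma$. The other conditions in (i)--(iii) hold for $F$ by construction. Now put $f(p_1,\dots,p_n)=F(r(p_1),\dots,r(p_n))$.
\end{proof}

Let $h\in\Pol P$ be $n$-ary. An \emph{$(h,A)$-fence} is a sequence
\[
p_0\le p_1\ge p_2\le p_3\ge p_4\le p_5\ge p_6
\]
in $P$ such that each $p_j$ lies below $h(\vect c_{A,j})$ and $h(\overline{\gamma'})$ and, if $R=T$, above $h(\bar\alpha)$ and $h(\overline{\alpha'})$. Write $p\sim_{h,A}p'$ if there are two $(h,A)$-fences that begin at $p$ and at $p'$ and have the same last term. This relation is symmetric, but need not be reflexive. Let $\approx_h$ be the equivalence relation on $P$ generated by all the relations $\sim_{h,A}$.

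\begin{lemma}
\label{lm:fences}
Let $h,h_1,\dots,h_k\in\Pol P$ be $n$-ary, and let $g\in\Pol P$ be $k$-ary.
\begin{enumerate}[\rm(i)]
\item
If $S,S'$ are disjoint from $A$ and $h(\vect v(S\cup A))=h(\vect v(S'\cup A))$, then $h(\vect u(S))\sim_{h,A}h(\vect u(S'))$. In particular, this applies when $S=S'$.
\item
If $p_l\sim_{h_l,A}p'_l$ for all $l$, then $g(p_1,\dots,p_k)\sim_{g\circ\vect h,A}g(p'_1,\dots,p'_k)$, where $\vect h=(h_1,\dots,h_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the elements $h(\vect w_{A,j}(S))$, $0\le j\le6$, form an $(h,A)$-fence, and likewise for $S'$. For (ii), applying $g$ termwise to an $(h_1,A)$-fence, \dots, an $(h_k,A)$-fence gives a $(g\circ\vect h,A)$-fence.
\end{proof}

Call a $2M$-element set $U\subseteq[m]$ \emph{$h$-homogeneous} if $h(\vect v(W))$ is the same for all $(\ell+d)$-subsets $W$ of $U$. Call a $d$-element set \emph{$h$-typical} if it is contained in an $h$-homogeneous set. The next lemma plays the role of Lemma~\ref{lm:gap}.

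\begin{lemma}
\label{lm:typical}
If $S$ and $S'$ are $h$-typical, then $h(\vect u(S))\approx_h h(\vect u(S'))$.
\end{lemma}

\begin{proof}
If $S$ and $S'$ lie in the same $h$-homogeneous set $U$, choose $A\subseteq U\setminus(S\cup S')$ and apply Lemma~\ref{lm:fences}(i). It therefore suffices to show that any two $h$-homogeneous sets $U,U'$ contain some pair of $d$-subsets for which the conclusion holds.

The sets $U$ and $U'$ have disjoint $M$-element subsets. By (R1) there are disjoint $(\ell+2d)$-element sets $U_0\subseteq U$, $U_1\subseteq U'$ and a map $\chi\colon\{0,\dots,\ell+d\}\to P$ such that
\[
h(\vect v(W))=\chi(|W\cap U_1|)\qquad\text{for all $(\ell+d)$-sets }W\subseteq U_0\cup U_1.
\]
Since $|P|=t$, there are integers $j$ and $e$ with $d\le j<j+e\le d+t$ and $\chi(j)=\chi(j+e)$. As $e\le t$, the number $e$ divides $d$. For $0\le i\le d/e$ choose a $d$-set $S_i\subseteq U_0\cup U_1$ with $|S_i\cap U_1|=ie$.

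Let $i<d/e$. We have $0\le j-ie\le\ell$, and each of $U_0,U_1$ has at least $\ell$ elements outside $S_i\cup S_{i+1}$. So there is an $\ell$-set $A\subseteq U_0\cup U_1$, disjoint from $S_i\cup S_{i+1}$, with $|A\cap U_1|=j-ie$. Then
\[
h(\vect v(S_i\cup A))=\chi(j)=\chi(j+e)=h(\vect v(S_{i+1}\cup A)),
\]
and Lemma~\ref{lm:fences}(i) gives $h(\vect u(S_i))\approx_h h(\vect u(S_{i+1}))$. By transitivity the conclusion holds for $S_0\subseteq U$ and $S_{d/e}\subseteq U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $\cl E$ be the set of all $n$-ary $h\in\Pol P$ such that
\[
h(\vect u(\emptyset))\approx_h h(\vect u(S))
\]
for some $h$-typical set $S$. By Lemma~\ref{lm:typical}, this then holds for every $h$-typical set.

\begin{quote}
\textit{Claim 1.} $\cl E$ is $k$-closed.
\end{quote}

\textit{Proof of Claim 1.}
Let $\vect h=(h_1,\dots,h_k)\in\cl E^k$, let $g\in\Pol P$ be $k$-ary, and put $h=g\circ\vect h$. A spanning forest of a graph on $P$ has fewer than $t$ edges. Hence for each $l$ there is a family $\cl A_l$ of at most $t$ sets $A$ such that the relations $\sim_{h_l,A}$ ($A\in\cl A_l$) generate $\approx_{h_l}$. The members of $\cl A=\bigcup_l\cl A_l$ cover at most $kt\ell$ elements of $[m]$. By (R2), the remaining elements contain a set that is $h_l$-homogeneous for all $l$. Let $S$ be a $d$-subset of this set. Then $S$ is $h_l$-typical for all $l$, and is also $h$-typical.

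For each $l$ there is a walk from $h_l(\vect u(\emptyset))$ to $h_l(\vect u(S))$ in which every step belongs to a relation $\sim_{h_l,A}$ with $A\in\cl A$. Following these walks one after another, we move in $P^k$ from $\vect h(\vect u(\emptyset))$ to $\vect h(\vect u(S))$. When the $l$-th coordinate makes a step in $\sim_{h_l,A}$, every other coordinate $i$ rests at $h_i(\vect u(\emptyset))$ or at $h_i(\vect u(S))$. Since $A$ is disjoint from $S$, Lemma~\ref{lm:fences}(i) shows that each of these two elements is $\sim_{h_i,A}$-related to itself. By Lemma~\ref{lm:fences}(ii), $g$ maps the step to a pair in $\sim_{h,A}$. Thus $h(\vect u(\emptyset))\approx_h h(\vect u(S))$, and $h\in\cl E$.
\quad$\diamond$

\begin{quote}
\textit{Claim 2.} $\cl E$ contains the $n$-ary projections, but not the operation $f$ of Lemma~\ref{lm:f}.
\end{quote}

\textit{Proof of Claim 2.}
Let $h$ be a projection. Take a $2M$-element set $U\subseteq[m]$, avoiding $i$ if $h$ is the projection onto $x_i$. Then $U$ is $h$-homogeneous, and $h(\vect u(S))=\beta=h(\vect u(\emptyset))$ for every $d$-set $S\subseteq U$. So $h\in\cl E$.

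By Lemma~\ref{lm:f}(ii) and (iii), the retraction $r$ maps every $(f,A)$-fence into the antichain $\{\beta,\beta'\}$. Hence $r$ is constant on each such fence, and therefore on each class of $\approx_f$. It follows that $\beta\not\approx_f\beta'$, and Lemma~\ref{lm:f}(i) gives $f\notin\cl E$.
\quad$\diamond$

\medskip
Now Proposition~\ref{prop:criterion} applies, with $F=f$ and with $\vect h$ the tuple of projections.
\end{proof}

\section{Maximal clones}
\label{sec:maximal}

For bounded posets, Theorems~\ref{thm:homotopy} and~\ref{thm:retract} combine into one necessary condition. We state it first, and then apply it to two classes in which it is also sufficient.

\begin{theorem}
\label{thm:summary}
Let $P$ be a bounded poset such that $\Pol P$ is finitely generated. Then for all $\alpha,\alpha',\gamma,\gamma'\in P$ the subposet
\[
G=\up\alpha\cap\up\alpha'\cap\dn\gamma\cap\dn\gamma'
\]
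is empty or contractible.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:homotopy}, every component of $G$ is contractible. Suppose that $\beta,\beta'\in G$ lie in different components. Then $G$ has neither a least nor a greatest element, so $\alpha,\alpha'$ are incomparable, and so are $\gamma,\gamma'$. Hence these six elements, together with $0$ and $1$, form a copy of $T$. Apply Lemma~\ref{lm:lock} with $U=\up\alpha$, $U'=\up\alpha'$, $V=\dn\gamma$ and $V'=\dn\gamma'$, letting $\phi$ send the component of $\beta$ to $\beta$ and the rest of $G$ to $\beta'$. The result is a retraction of $P$ onto this copy of $T$, contrary to Theorem~\ref{thm:retract}.
\end{proof}

\begin{corollary}
\label{cor:locked}
If a bounded poset $P$ has a retract $\Lambda(Q)$ with $Q$ nonempty and not contractible, then $\Pol P$ is not finitely generated. In particular, no locked crown has a finitely generated clone.
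\end{corollary}

\begin{proof}
The retraction maps the subposet $\up\alpha\cap\up\alpha'\cap\dn\gamma\cap\dn\gamma'$ of $P$ onto $Q$, fixing $Q$. A retract of a contractible space is contractible, so this subposet is not contractible. Finally, the order complex of a crown is a circle.
\end{proof}

\begin{theorem}
\label{thm:graphs}
For a nonempty poset $Q$ of length at most one, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item
$\Pol\Lambda(Q)$ is finitely generated;
\item
$\Pol\Lambda(Q)$ contains a near unanimity operation;
\item
the comparability graph of $Q$ is a tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:BP} gives (b)$\Rightarrow$(a). The order complex of $Q$ is its comparability graph, so Corollary~\ref{cor:locked} gives (a)$\Rightarrow$(c).

Assume (c), and put $n=8|Q|+3$. Let $U$, $U'$, $V$, $V'$ be the sets of tuples in $\Lambda(Q)^n$ in which all entries but at most one are $\ge\alpha$, $\ge\alpha'$, $\le\gamma$, $\le\gamma'$, respectively. A tuple in the intersection $G$ of these sets has at most four entries outside $Q$.

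Choose a root in the tree $Q$. For a vertex $v$ of depth $i\ge1$, let $Q_v$ consist of $v$ and its descendants. Let $\widehat Q_v$ be the up-set of $\Lambda(Q)$ generated by $Q_v$ if $v$ is greater than its parent, and the down-set generated by $Q_v$ otherwise. In both cases $\widehat Q_v\cap Q=Q_v$. Say that a tuple $\vect p\in G$ \emph{selects} $v$ if at most $4(|Q|-i)+1$ of its entries lie outside $\widehat Q_v$. The root is always selected. If $v$ is selected, then at most $4(|Q|-i+1)+1$ entries lie outside $Q_v$. So the parent of $v$ is selected, and by the choice of $n$ no sibling of $v$ is. Thus the selected vertices form a path from the root. Let $\phi(\vect p)$ be its last vertex.

Let $\vect p\le\vect p'$ in $G$. If $v$ is selected by $\vect p$ only, then $\widehat Q_v$ is not an up-set, so $v$ is less than its parent. Dually, if $v$ is selected by $\vect p'$ only, then $v$ is greater than its parent. Hence every step of the path from $\phi(\vect p)$ to $\phi(\vect p')$ goes up, and $\phi$ is monotone. Extend $\phi$ by Lemma~\ref{lm:lock}, and consider a tuple in which at most one entry differs from $p$. If $p\notin Q$, the rules of that lemma give the value $p$. If $p\in Q$, the tuple selects exactly $p$ and its ancestors, so the value is again $p$. This proves (b).
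\end{proof}

\begin{theorem}
\label{thm:length4}
For a bounded poset $P$ of length at most four, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item
$\Pol P$ is finitely generated;
\item
$\Pol P$ contains a near unanimity operation;
\item
$P$ has no subposet isomorphic to $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again (b)$\Rightarrow$(a) is Theorem~\ref{thm:BP}. If $T$ is a subposet of $P$, then the bound on the length forces $\up\alpha\cap\up\alpha'\cap\dn\gamma\cap\dn\gamma'$ to be an antichain. It contains $\beta$ and $\beta'$, so Theorem~\ref{thm:summary} gives (a)$\Rightarrow$(c).

Assume (c). For $L,U\subseteq P$ let $[L,U]$ be the set of elements that are upper bounds of $L$ and lower bounds of $U$.

\begin{quote}
\textit{Claim.} If $L$ is a down-set, $U$ is an up-set, and $|L|,|U|\ge3$, then $[L,U]$ has at most one element.
\end{quote}

\textit{Proof of Claim.}
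Every $x\in[L,U]$ lies in a chain $0<a<x<c<1$. Since $P$ has no six-element chain, two distinct elements $x,y\in[L,U]$ would be incomparable, and hence would lie outside $L\cup U$. Take two elements of $L\setminus\{0\}$ and two elements of $U\setminus\{1\}$. Each of these pairs is an antichain, again by the bound on the length. Together with $0,x,y,1$ they form a copy of $T$, contrary to (c).
\quad$\diamond$

\medskip
Put $n=2|P|+1$. For $\vect p\in P^n$ let $L(\vect p)$ be the down-set of all $a$ such that $a\le p_i$ fails for at most one $i$, and define the up-set $U(\vect p)$ dually. At most $2|P|$ indices are involved in these failures, so $[L(\vect p),U(\vect p)]$ contains an entry of $\vect p$. Define
\[
\nu(\vect p)=
\begin{cases}
\max L(\vect p) & \text{if }|L(\vect p)|\le2,\\
\min U(\vect p) & \text{if }|L(\vect p)|\ge3\text{ and }|U(\vect p)|\le2,\\
\text{the element of }[L(\vect p),U(\vect p)] & \text{otherwise.}
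\end{cases}
\]
In all cases $\nu(\vect p)\in[L(\vect p),U(\vect p)]$. If at most one entry of $\vect p$ differs from $p$, then $p\in L(\vect p)\cap U(\vect p)$, and so $\nu(\vect p)=p$.

It remains to show that $\nu$ is monotone. Let $\vect p\le\vect p'$, so that $L(\vect p)\subseteq L(\vect p')$ and $U(\vect p)\supseteq U(\vect p')$. If $|L(\vect p)|\le2$, then $\nu(\vect p)\in L(\vect p')$. If $|L(\vect p)|\ge3$ and $|U(\vect p')|\le2$, then $\nu(\vect p')\in U(\vect p)$. In both cases $\nu(\vect p)\le\nu(\vect p')$. In the remaining case the two values are equal by the Claim, because both lie in $[L(\vect p),U(\vect p')]$.
\end{proof}

\begin{corollary}
\label{cor:almost}
Among the bounded partial orders on an $n$-element set, the proportion of those whose maximal clone is finitely generated tends to $0$ as $n\to\infty$.
\end{corollary}

\begin{proof}
A bounded order is given by its two bounds and an arbitrary order on the other points. So we may assume that the latter has the form described in Theorem~\ref{thm:KR}. The bounded poset then has length at most four.

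Each $x\in L_2$ determines a rectangle $(L_1\cap\dn x)\times(L_3\cap\up x)$ of density $1/4+o(1)$ in $L_1\times L_3$. Among any five such rectangles, two intersect in a rectangle of density at least $1/40-o(1)$. For large $n$ both sides of this intersection have at least two elements. This yields a subposet isomorphic to $T$, and Theorem~\ref{thm:length4} applies.
\end{proof}

\end{document}
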